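\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\title{Phase-plane analysis and isofrequency pairs of timelike geodesics around a static dilaton black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the closed phase paths of a free test particle around a static dilaton black hole with both electric and magnetic charge. The family contains the Schwarzschild, Reissner--Nordstr\"om and GMGHS black holes. We prove that, at fixed periastron advance, the radial period is a strictly convex function of the energy. This determines the number of bound orbits with any given radial and azimuthal frequencies, a number which never exceeds two. The frequency map is singular on exactly one analytic arc, a fold which joins a stable circular orbit to the parabolic separatrix. The only exception is the extremal GMGHS solution, whose frequency map is one-to-one. For the Schwarzschild black hole this proves the picture of isofrequency pairing found numerically by Warburton, Barack and Sago.
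\end{abstract}

\section{Introduction}

At low energies, string theory couples the electromagnetic field of a black hole to a scalar $\Phi$, the \emph{dilaton}. In the Einstein frame the action is
\begin{equation}\label{action}
\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[\mathcal R-2(\nabla\Phi)^2-e^{-2\Phi}F_{\mu\nu}F^{\mu\nu}\right].
\end{equation}
Its static black hole with one charge, the GMGHS solution, is due to Gibbons and Maeda (1988)~\cite{gm} and to Garfinkle, Horowitz and Strominger (1991)~\cite{ghs}. There is also a \emph{dyonic} solution, with both kinds of charge (see~\cite{gm} and Kallosh et al.\ (1992)~\cite{kal}). Its metric is that of Reissner--Nordstr\"om when the two charges are equal.

Dean (1999)~\cite{dean} described the Schwarzschild geodesics in the phase plane. Blaga and Blaga (2018)~\cite{bb} did the same for the GMGHS black hole. They counted and classified the equilibrium points, and found the relation between the parameters on the parabolic separatrix. Here we pass from the equilibrium points to the whole family of closed paths inside the separatrix, and from one charge to two.

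A closed path has a radial frequency $\Omega_r$ and a mean azimuthal frequency $\Omega_\varphi$. Barack and Sago (2011)~\cite{bs} discovered that these do not determine the orbit, even in the Schwarzschild spacetime. Warburton, Barack and Sago (2013)~\cite{wbs} gave a continuity argument for the existence of such \emph{isofrequency} orbits, and located the circular orbit at which the Jacobian of the frequencies vanishes. Their global picture, with one singular curve and with isofrequency orbits occurring only in pairs, rests on numerically computed contour lines. Rioseco and Sarbach (2018)~\cite{rs1} met the same curve, again numerically, as the set where their condition for phase-space mixing fails. They later proved generic non-degeneracy from the Keplerian limit~\cite{rs2}, a method which does not locate the exceptional set. The curve also enters self-force theory (see Trestini, Nasipak and Pound (2026)~\cite{tnp}). We know of no earlier proof of the global picture, even for zero charge.

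We prove it for the entire dyonic family, apart from the extremal GMGHS solution, where we show that there are no pairs. Section~2 contains the equations of motion. In section~3 we find the separatrix, study the curves of constant periastron advance and deduce the convexity of the radial period. The main result is the theorem of section~\ref{diagram}.

\section{Equations of motion}

Let $M$ be the mass and $Q_e$, $Q_m$ the charges, with $|Q_e|+|Q_m|\le\sqrt2M$. The line element is~\cite{gm,kal}
\begin{equation}\label{metric}
-\frac{\Delta}{R^2}\,dt^2+\frac{R^2}{\Delta}\,d\bar r^2+R^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
where $R^2=\bar r^2-(Q_m^2-Q_e^2)^2/4M^2$ and $\Delta=R^2-2M\bar r+Q_e^2+Q_m^2$. We use the parameters
\[
b_{1,2}=\frac{(|Q_e|\mp|Q_m|)^2}{2M^2},\qquad b=\frac{b_1+b_2}{2},\qquad \beta=\frac{(b_2-b_1)^2}{16},
\]
together with $c_i=1-b_i$ and $c=1-b$. Thus $0\le b_1\le b_2\le1$. In units with $2M=1$, and with $r=\bar r-b/2$,
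\begin{equation}
R^2=r^2+br+\beta,\qquad \Delta=R^2-r .
\end{equation}
The zeros of $\Delta$ are $r_\pm=(c\pm\sqrt{c_1c_2})/2\ge0$.

The GMGHS metric has $b_1=b_2$, and then $b$ is the parameter of~\cite{bb}. The Reissner--Nordstr\"om metric has $b_1=0$, and the Schwarzschild metric has $b=0$. \emph{We assume $b<1$.} This excludes only the extremal GMGHS solution, which is treated in Remark~\ref{extremal}. The other extremal solutions, $b_1<b_2=1$, are included.

By spherical symmetry we may take $\theta=\pi/2$. A timelike geodesic with proper time $\tau$ has the first integrals $E=(\Delta/R^2)\,dt/d\tau$ and $L=R^2d\varphi/d\tau$, which we take positive. Put
\[
s=\frac1{L^2},\qquad \alpha=\frac{E^2}{L^2},\qquad k=1-E^2 .
\]
The parameter $\sigma$ of~\cite{bb} is $s/2$. The normalization of the velocity gives
\begin{equation}\label{W}
\left(\frac{dr}{d\varphi}\right)^2=W(r)=\alpha R^4-sR^2\Delta-\Delta,\qquad
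\frac{dt}{d\varphi}=\frac{\sqrt\alpha\,R^4}{\Delta}.
\end{equation}

A \emph{bound orbit} is a non-circular geodesic oscillating between two simple zeros $r_2<r_1$ of $W$, with $r_2>r_+$. We identify bound orbits with the same $E$ and $L$. The \emph{rotation number} $N$ and the \emph{radial period} $T$ are
\begin{equation}\label{NT}
N=\frac1\pi\int_{r_2}^{r_1}\frac{dr}{\sqrt W},\qquad
T=2\sqrt\alpha\int_{r_2}^{r_1}\frac{R^4\,dr}{\Delta\sqrt W}.
\end{equation}
The periastron advance is $2\pi(N-1)$, and the \emph{frequency map} is
\[
(E,L)\longmapsto(\Omega_r,\Omega_\varphi)=\left(\frac{2\pi}{T},\frac{2\pi N}{T}\right).
\]
Two orbits have the same frequencies exactly when they have the same $N$ and $T$.

\section{Phase-plane analysis}

\subsection{Equilibrium points and separatrix}

The conclusions of this subsection are familiar for the Schwarzschild and GMGHS metrics (see~\cite{dean,bb} and Blaga (2014)~\cite{b14}). We need them for all $b_1$, $b_2$.

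Let $x=r/R^2$ and $y=dx/d\varphi$. Since $1/x=r+b+\beta/r$ and $r_+\ge\sqrt\beta$, the variable $x$ decreases from $1$ at the horizon to $0$ at infinity. Equation~(\ref{W}) becomes
\begin{equation}\label{phase}
y^2=(1-b_1x)(1-b_2x)\,[\,s(x-k)-G(x)\,],\qquad G=\frac{x(1-x)}{r}.
\end{equation}
For $|q|<1$ we have $\int_0^\pi\sin^2\vartheta\,(1-2q\cos\vartheta+q^2)^{-1}d\vartheta=\pi/2$. With $q=\sqrt\beta/r$ this gives
\[
G(x)=\frac2\pi\int_0^\pi\frac{x^2(1-x)}{1-\xi x}\,\sin^2\vartheta\,d\vartheta,\qquad
\xi=b+2\sqrt\beta\cos\vartheta\in[b_1,b_2].
\]
The third $x$-derivative of the fraction is $-6(1-\xi)/(1-\xi x)^4$. Hence $G'''<0$ on $(0,1)$. We also see that $G/x^2$ decreases, that $G(0)=G'(0)=G(1)=0$ and that $G''(0)=2$. Therefore $G'$ has one zero $x_0\in(0,1)$ and $G''$ has one zero $x_I\in(0,x_0)$.

On $(0,x_0)$ put $\kappa=x-G/G'$. As $\kappa'=GG''/G'^2$, this function increases from $0$ to a maximum $k_I=\kappa(x_I)$ and then decreases to $-\infty$. Since $G/x^2$ decreases, $\kappa<x/2$, and so
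\begin{equation}\label{khalf}
k_I<\tfrac12 .
\end{equation}
Motion takes place where $x>\max(k,0)$ and $s\ge G/(x-k)$. The derivative of $G/(x-k)$ has the sign of $\kappa-k$ for $x<x_0$, and is negative for $x\ge x_0$. There are three cases.
\begin{enumerate}[I.]
\item If $k\ge k_I$, the function $G/(x-k)$ decreases and there is no bound orbit.
\item If $0<k<k_I$, it has a minimum $s_c$ at a point $x_c<x_I$ and a maximum $s_u$ at a point $x_u>x_I$. For $s=s_c$, the point $(x_c,0)$ is a center. For $s=s_u$, the curve~(\ref{phase}) contains the saddle $(x_u,0)$ and its homoclinic loop, the \emph{separatrix}. There is one bound orbit if $s_c<s<s_u$, and none otherwise.
\item If $k\le0$, only the maximum $s_u$ remains and there is no bound orbit. The values $k=0$, $s=s_u$ give the \emph{parabolic separatrix}.
\end{enumerate}
Write $E_I=\sqrt{1-k_I}$, $L_c=s_c^{-1/2}$ and $L_u=s_u^{-1/2}$. The bound orbits fill the domain
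\[
\mathcal B=\{E_I<E<1,\ L_u(E)<L<L_c(E)\}.
\]
We shall continue $N$ and $T$ past the stable circular orbits, to
\[
\mathcal U=\{E_I<E<1,\ L>L_u(E)\}.
\]
The added points describe no bound orbits. They are useful because the limit $L\to\infty$ is explicit, and we can integrate inequalities starting from it.

\subsection{The rotation number}

We reduce~(\ref{W}) to Weierstrass form, as Hagihara (1931)~\cite{hag} did for the Schwarzschild metric. On $\mathcal B$ the quartic $W$ has three zeros $r_3<r_2<r_1$ outside the horizon and a fourth zero $r_4<r_+$. Write $W=\sum_{i=1}^4W_i\delta^i$ with $\delta=r-r_4$. Then $Y=W_1/\delta$ satisfies
\begin{equation}\label{res}
\left(\frac{dY}{d\varphi}\right)^2=Y^3+W_2Y^2+W_1W_3Y+W_1^2W_4 .
\end{equation}
The right-hand side equals $-4\det(\mathsf W+Y\mathsf K)$. Here $\mathsf W=W_1u_0u_1+W_2u_1^2+W_3u_1u_2+W_4u_2^2$ and $\mathsf K=u_1^2-u_0u_2$ are quadratic forms which take the values $W$ and $0$ at $(1,\delta,\delta^2)$. Any other form representing $W$ differs from $\mathsf W$ by a multiple of $\mathsf K$, and so only translates $Y$.

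In the basis $(1,r,R^2)$, reached by a change of determinant one, we have $W=-skR^4+srR^2-R^2+r$ and $\mathsf K=u_1^2+bu_0u_1+\beta u_0^2-u_0u_2$. Up to a translation, the cubic~(\ref{res}) is therefore
\begin{align}
C(Z)&=-4\det\begin{pmatrix}\beta(Z-1)&(c+bZ)/2&-Z/2\\(c+bZ)/2&Z-1&s/2\\-Z/2&s/2&-sk\end{pmatrix}\nonumber\\
&=Z^2(Z-1)+s\,[\,Z(c+bZ)-k\,h(Z)\,]+\beta s^2(Z-1),\label{C}
\end{align}
where
\[
h(Z)=(c_1+b_1Z)(c_2+b_2Z)=h_2Z^2+h_1Z+h_0 .
\]
The $h_i$ are non-negative, $b=h_2+h_1/2$ and $c=h_0+h_1/2$. In terms of $s$ and $\alpha$,
\begin{equation}\label{C2}
C=Z^2(Z-1)+\alpha h+s(Z-1)\left(\tfrac12h_1Z+h_0+\beta s\right).
\end{equation}
We write
\[
C=Z^3-3nZ^2+3vZ-e=X^3-3UX+2S,\qquad X=Z-n,\quad U=n^2-v,
\]
so that
\begin{equation}\label{nve}
3n=1-s(b-kh_2),\qquad 3v=s(c-kh_1)+\beta s^2,\qquad e=skh_0+\beta s^2 .
\end{equation}
By~(\ref{khalf}), $v>0$ whenever $s>0$ and $0\le k<k_I$.

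The identification of $C$ with~(\ref{res}) is algebraic, so we may expand $W$ about any of its zeros. At a multiple zero the cubic is $Y^2(Y+W_2)$, whence
\begin{equation}\label{double}
U=W_2^2/9,\qquad S=W_2^3/27 .
\end{equation}
On a circular orbit, (\ref{phase}) gives $W_2=-\frac12(1-b_1x)(1-b_2x)G''(x)$. Thus $S=-U^{3/2}$ at a center, and $S=U^{3/2}$ on the separatrix, at every energy. For $\beta=k=0$ the double root of~(\ref{C}) requires $(1-bs)^2=4cs$. This is the relation $4\sigma^2b^2+4\sigma b+1-8\sigma=0$ of~\cite{bb}.

On $\mathcal B$ the orbit runs between the two smaller roots of $C$. Put $z=S/U^{3/2}=-\cos\psi_0$ and substitute $X=2\sqrt U\cos\frac{2\pi+\psi}{3}$. The Mehler--Dirichlet formula~\cite[14.12.1]{dlmf} gives
\begin{equation}\label{N}
N=\frac{1}{\pi\sqrt3\,U^{1/4}}\int_{-\psi_0}^{\psi_0}\frac{\cos(\psi/3)\,d\psi}{\sqrt{2\cos\psi-2\cos\psi_0}}
=\frac{f(z)}{\sqrt3\,U^{1/4}},
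\end{equation}
where $f(z)=P_{-1/6}(-z)={}_2F_1\left(\frac16,\frac56;1;\frac{1+z}2\right)$. By Euler's integral for ${}_2F_1$, the function $f$ is analytic for all $z<1$, with $f>0$, $f_z>0$ and $f\to\infty$ as $z\to1$.

We next show that~(\ref{N}) makes sense on all of $\mathcal U$. Let $H=\partial C/\partial s$, at fixed $k$ and $Z$.

\begin{lemma}\label{domain}
Let $0\le k<k_I$, and let $Z_u$ be the double root of $C$ at $s=s_u$. Then $0<Z_u\le\frac12$, and for $0\le s<s_u$
\[
U>0,\quad z<1,\quad n>0,\quad Z_u<n+\sqrt U,\quad H(Z_u)>0,\quad \beta s^2\le n^3 .
\]
\end{lemma}

\begin{proof}
At $s=s_u$ we have $W_2>0$, so $C=(Z-Z_0)(Z-Z_u)^2$ with $Z_0<Z_u$. Since $v>0$, $Z_u\ne0$. Then $Z_0Z_u^2=e\ge0$ gives $Z_0\ge0$, and $0<2Z_u\le3n\le1$. Moreover $\beta s_u^2\le e<Z_u^2$, and $e\le n^3$ by the inequality of the means. As $n$ does not increase with $s$, the inequalities $n>0$ and $\beta s^2\le n^3$ persist for smaller $s$.

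The identity $sH=C+(1-Z)(Z^2-\beta s^2)$ shows that $H(Z_u)>0$ at $s=s_u$. By~(\ref{C}), $C(Z_u)$ is concave in $s$. Hence $H(Z_u)>0$ and $C(Z_u)<0$ for $s<s_u$. The derivative $C_Z(Z_u)$ is convex in $s$, negative at $s=0$ and zero at $s_u$, so it is negative on $[0,s_u)$. Therefore $C$ has a local minimum to the right of $Z_u$, with a negative value. This minimum lies at $Z=n+\sqrt U$ and equals $2(S-U^{3/2})$.
\end{proof}

So $N$ is analytic for $0\le k<k_I$, $0\le s<s_u$. It equals $1$ at $s=0$ and tends to infinity as $s\to s_u$. Its value $N_c(E)$ on the stable circular orbit is given by
\begin{equation}\label{Nc}
N_c^{-2}=\tfrac12(1-b_1x_c)(1-b_2x_c)\,G''(x_c).
\end{equation}
As $E$ goes from $E_I$ to $1$, the point $x_c$ decreases from $x_I$ to $0$. Hence \emph{$N_c$ decreases strictly from $\infty$ to $1$.}

\subsection{Curves of constant rotation number}

For the Schwarzschild metric, these curves were charted by Lim and Yeo (2024)~\cite{ly}. We need the signs of their first three derivatives.

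We begin in the $(U,S)$ plane, where the curves do not depend on the black hole. By~(\ref{N}), a level curve is given by $U=f(z)^4/9N^4$, so $U$ increases with $z$ and may serve as parameter. A prime now denotes $d/dU$ along the curve. We define $p$ by
\[
S'=\tfrac32\,p,\qquad\text{that is,}\qquad p=\rho\sqrt U,\quad \rho=z+\frac{f}{6f_z}.
\]
We estimate $p$ through a Riccati equation, a standard device for period functions (see Chow and Sanders (1986)~\cite{cs}).

\begin{lemma}\label{slope}
For all $z<1$,
\[
p>\sqrt U,\qquad p^3-3Up+2S<0,\qquad 0<2pp'<1,\qquad p''<0 .
\]
\end{lemma}

\begin{proof}
Legendre's equation $(1-z^2)f_{zz}-2zf_z-\frac5{36}f=0$ gives
\begin{equation}\label{ric}
6(1-z^2)\rho_z=7-5\rho^2-2z\rho,\qquad \rho(-1)=\tfrac75 .
\end{equation}
Put $\Theta=U^3-S^2$. Rewriting~(\ref{ric}) in terms of $U$ and differentiating twice, we get
\begin{align}
4\Theta p'&=9U^2p-5Up^3+3Sp^2-7US,\nonumber\\
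4\Theta p''&=-3(U^2+5Up^2-6Sp)\,p'+\tfrac{15}2Up-\tfrac12p^3-7S,\label{p2}\\
4\Theta p'''&=-15(U^2+Up^2-2Sp)\,p''+(18S-30Up)\,p'^2\nonumber\\
&\qquad+\tfrac32(U+7p^2)\,p'-3p.\label{p3}
\end{align}
The scaling in which $p$, $U$, $S$ have weights $1$, $2$, $3$ permutes the level curves and preserves the claims. We may therefore use the curve through $U=1$, $S=-1$. At that point $z=-1$ and $\Theta=0$, so (\ref{p2}) and~(\ref{p3}) give
\[
p=\tfrac75,\qquad p'=\tfrac7{25},\qquad p''=-\tfrac{63}{2000}.
\]
All the claims thus hold at $z=-1$.

Suppose a smooth function $\phi$ is positive at $z=-1$, and that $\phi=0$ implies $(1-z^2)\phi_z>0$, or equivalently $\Theta\phi'>0$. Then $\phi>0$ for all $z<1$. Indeed, at the zero nearest to $-1$, on either side, we would have $(1-z^2)\phi_z\le0$. We apply this five times.
\begin{enumerate}[a.]
\item Take $\phi=\rho-1$. At a zero, $6(1-z^2)\phi_z=2(1-z)>0$.
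\item Take $\phi=3\rho-\rho^3-2z$. At a zero, $4(1-z^2)=(\rho^2-1)^2(4-\rho^2)$ and the right-hand side of~(\ref{ric}) is $(\rho^2-1)(\rho^2-7)$. Hence $6(1-z^2)\phi_z=9(\rho^2-1)^2>0$.
\item Take $\phi=p'$. At a zero, $4\Theta p''=6(Up-S)-\frac12(p^3-3Up+2S)$, which is positive by a and b.
\item Take $\phi=1-m$, where $m=2pp'$. At a zero, (\ref{p2}) gives
\[
\frac{4\Theta m'}{U^2}=\frac{2(1-z^2)}{\rho^2}-3+4z\rho-\rho^4<4\rho-3-\rho^4<0 .
\]
Here we used $1-z^2\le2(1-z)$ and $\rho>1$.
\item Take $\phi=-p''$. By b, $18S-30Up<-3p(U+3p^2)$. At a zero, (\ref{p3}) then gives
\[
4\Theta p'''<-\frac{3}{4p}\,(1-m)\left[4p^2-(U+3p^2)\,m\right]<0,
\]
because $0<m<1$ and $U<p^2$.\qedhere
\end{enumerate}
\end{proof}

We return to the black hole. Let $\mu=n+p$ be the value of $Z$ at $X=p$. Lemma~\ref{slope} says that $C(\mu)<0$, while $C\ge0$ for $Z\ge1$ by~(\ref{C2}). Therefore
\begin{equation}\label{mu}
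Z_u<n+\sqrt U<\mu<1 .
\end{equation}
For a polynomial $q=q_2X^2+q_1X+q_0$, define
\begin{align}
\langle q\rangle&=q_2U+q_1p+q_0\nonumber\\
&=q|_{X=p}-q_2(p^2-U)=q|_{X=\sqrt U}+q_1(p-\sqrt U).\label{br}
\end{align}
A variation of the parameters at fixed $Z$ gives $dC=-3(X^2-U)\,dn-3X\,dU+2\,dS$. Hence $\langle dC\rangle=2\,dS-3p\,dU$, and
\begin{equation}\label{dN}
dN=\frac12\,\frac{\partial N}{\partial S}\,\langle dC\rangle,\qquad \frac{\partial N}{\partial S}>0 .
\end{equation}

The coefficients of $Z^2$ and $Z$ in $H$ are $b-kh_2\ge0$ and $c-kh_1+2\beta s>0$. So $H$ increases for $Z\ge0$, and Lemma~\ref{domain} with the last form of~(\ref{br}) gives $\langle H\rangle>0$. Thus $\partial N/\partial s>0$ at fixed $E$, also at $s=0$. It follows that \emph{$(E,N)$ are analytic coordinates on $\mathcal U$, with range $(E_I,1)\times(1,\infty)$, in which $\mathcal B$ is the set $N>N_c(E)$.} From now on the subscripts $E$ and $N$ denote partial derivatives in these coordinates.

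Since $n>0$, the polynomial $h$ has non-negative coefficients in $X$, and
\begin{equation}\label{hb}
0<\langle h\rangle\le h(\mu)\le1 .
\end{equation}
By~(\ref{C2}) and~(\ref{dN}), a curve $N=\text{const}$ is then a graph $\alpha=\alpha(s)$. A dot will denote $d/ds$ along it, at fixed $Z$.

\begin{lemma}\label{alpha}
On $\mathcal U$ we have $c\mu(1-\mu)\le\dot\alpha<E^2$, $\ \ddot\alpha>0$ and $\dddot\alpha>0$.
\end{lemma}

\begin{proof}
Put $\ell(Z)=\frac12h_1Z+h_0+2\beta s$. From~(\ref{C2}),
\begin{equation}\label{dots}
\dot C=\dot\alpha h-(1-Z)\ell,\qquad \ddot C=\ddot\alpha h-2\beta(1-Z),\qquad \dddot C=\dddot\alpha\,h .
\end{equation}

\emph{First derivative.} We have $\langle\dot C\rangle=0$. As $(1-Z)\ell$ is concave, (\ref{br}) gives
\[
\dot\alpha\langle h\rangle\ge(1-\mu)\,\ell(\mu)\ge c\mu(1-\mu).
\]
Also $H=E^2h-(1-Z)\ell$, so $(E^2-\dot\alpha)\langle h\rangle=\langle H\rangle>0$. With~(\ref{hb}) this proves both bounds.

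\emph{Second derivative.} Put
\begin{gather*}
a=-\dot n,\qquad u=-\dot U,\qquad w=a+p'u,\\
j=\dot u+2a^2,\qquad K=2pa^2+2au+p'u^2 .
\end{gather*}
We differentiate $C=X^3-3UX+2S$, using $\dot X=a$, $2\dot S=-3pu$ and $\dot p=-p'u$:
\begin{align}
\tfrac13\dot C&=a(X^2-U)+u(X-p),\label{d1}\\
\tfrac13\ddot C&=\dot a(X^2-U)+j(X-p)+K,\label{d2}\\
\tfrac13\langle\dddot C\rangle&=3\dot a(2pa+u)+3jw-a^2(6w-2a)-p''u^3.\label{d3}
\end{align}
If $b=0$, then $h=1$, $a=0$ and $u=1/3$. So $\ddot\alpha=p'/3>0$ and $\dddot\alpha=-p''/9>0$, and the proof is complete.

Let $b>0$. The leading coefficients in~(\ref{dots}) and~(\ref{d1}) give $3a=h_2\dot\alpha+h_1/2$. Hence
\begin{equation}\label{abound}
0<3a\le b,\qquad 3\dot a=h_2\ddot\alpha .
\end{equation}
Put $\eta=c_2+b_2\mu\in[\mu,1]$ and $D=\eta/b_2$. At $Z=-c_2/b_2$ we have $h=0$ and $\ell=c_2(b_2-b_1)/(2b_2)+2\beta s\ge0$, so $\dot C\le0$. At this point $X=p-D\le-n$, and~(\ref{d1}) gives $uD\ge a(X^2-U)$. Now $X^2-U\ge n^2-U=v>0$, and also $X^2-U>X^2-p^2=D(D-2p)$. Therefore
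\[
u>0,\qquad w>a,\qquad 2pa+u>aD .
\]
From $2pp'<1$ we obtain
\begin{equation}\label{K}
2pa+u\ge2pw,\qquad K\ge(2pa+u)\,w>aDw .
\end{equation}
By~(\ref{dots}) and~(\ref{d2}),
\begin{equation}\label{a2}
\ddot\alpha\,\langle h\rangle=3K+2\beta(1-\mu)>0 .
\end{equation}

\emph{Third derivative.} Let $B$ be the slope of $\ddot C$ at $Z=\mu$. By~(\ref{dots}) and~(\ref{d2}),
\[
B=6p\dot a+3j=\ddot\alpha\,h_Z(\mu)+2\beta .
\]
Since $\dot a\ge0$ and $p''<0$, equations~(\ref{d3}) and~(\ref{K}) give
\begin{equation}\label{a3}
\tfrac13\dddot\alpha\,\langle h\rangle>wB-a^2(6w-2a).
\end{equation}
It suffices to prove $B\ge3aw+a^2$, for then the right-hand side of~(\ref{a3}) is at least $a(w-a)(3w-2a)>0$.

Let $\epsilon=(b_2-b_1)/(b_2+b_1)\in[0,1]$, so that $\beta=b^2\epsilon^2/4$. Then
\[
\frac{h_Z(\mu)}{h(\mu)}=\frac{1+\lambda}{D},\qquad
\lambda=\frac{(1-\epsilon)\eta}{(1-\epsilon)\eta+2\epsilon}.
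\]
We combine~(\ref{hb}) and (\ref{abound})--(\ref{a2}) with the identity $1+(1-\mu)/D=1/\eta$, and get
\[
B\ge3aw(1+\lambda)+\frac{2\beta}{\eta}\ge3aw+a^2\Lambda,\qquad
\Lambda=3\lambda+\frac{9\epsilon^2}{2\eta}.
\]
It remains to check that $\Lambda\ge1$. If $\epsilon\le(1-\epsilon)\eta$, as for every GMGHS black hole, then $3\lambda\ge1$. Suppose instead that $(1-\epsilon)\eta<\epsilon$, so that $3\lambda\ge(1-\epsilon)\eta/\epsilon$.
\begin{enumerate}[a.]
\item If $\epsilon\ge\frac12$, then $\Lambda\ge9\epsilon^2/2>1$.
\item If $\frac1{16}\le\epsilon<\frac12$, the inequality of the means gives $\Lambda\ge\sqrt{18\epsilon(1-\epsilon)}>1$.
\item The case $0<\epsilon<\frac1{16}$ cannot occur. It would give $n<\eta<\frac{16}{15}\epsilon<\frac1{15}$. By~(\ref{nve}) and Lemma~\ref{domain}, we would then have
\[
\tfrac45\,\epsilon<\epsilon(1-3n)\le\epsilon bs=2\sqrt\beta\,s\le2n^{3/2}<\frac{32}{15\sqrt{15}}\,\epsilon<\tfrac35\,\epsilon .\qedhere
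\]
\end{enumerate}
\end{proof}

Put $A=\alpha-s\dot\alpha$. By Lemma~\ref{alpha}, $0<A<s$ and $\dot A=-s\ddot\alpha<0$. From $L=s^{-1/2}$ and $E^2=\alpha/s$ we get $2E\dot E=-A/s^2<0$, and then
\begin{equation}\label{LE}
L_E=\frac{\sqrt\alpha}{A},\qquad
-L_{EE}=s^{3/2}\left(\frac{\dot\alpha}{A^2}+\frac{2s\alpha\ddot\alpha}{A^3}\right).
\end{equation}
The quantities $s$, $\alpha$, $\dot\alpha$, $\ddot\alpha$ and $1/A$ are positive, with positive $s$-derivatives. Since $s$ decreases with $E$, we conclude that
\begin{equation}\label{signs}
L_E>0,\qquad L_{EE}<0,\qquad L_{EEE}>0\qquad\text{on }\mathcal U .
\end{equation}
Finally, let $N\to\infty$ at fixed $E$, so that $s\to s_u$. The number $\mu$ lies between $Z_u$ and the largest real root of $C$, which tends to $Z_u$. Since $-L_{EE}>L\dot\alpha$,
\begin{equation}\label{liminf}
\liminf_{N\to\infty}\,(-L_{EE})\ge cL_uZ_u(1-Z_u)>0 .
\end{equation}

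\subsection{The radial period}

We continue $T$ to $\mathcal U$ by Sommerfeld's contour method (compare Damour and Sch\"afer (1988)~\cite{ds}). At a point of $\mathcal U$, let $(r_4,r_3)$ be the largest interval containing $r_+$ on which $W>0$. It is bounded because $E<1$, and $r_4\le r_-$ by~(\ref{W}). Its ends are simple zeros. Indeed, a multiple zero there would have $W_2\ge0$, and~(\ref{double}) would contradict Lemma~\ref{domain}.

Let $\Gamma$ be a positively oriented loop around $[r_4,r_3]$ which encloses no other zero of $W$. Choose $\sqrt{-W}$ positive just to the right of $r_3$. The integrals
\[
I_1=\oint_\Gamma\frac{dr}{i\sqrt{-W}},\qquad
I_2=\sqrt\alpha\oint_\Gamma\frac{R^4\,dr}{i\Delta\sqrt{-W}}
\]
are real analytic on $\mathcal U$. On $\mathcal B$, the same integrals around $[r_2,r_1]$ equal $-2\pi N$ and $-T$, and the two loops together can be deformed into a large circle. The first integrand has no residue at infinity. For the second, note that $\sqrt{-W}<0$ when $r>r_1$, and that
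\[
\frac{\sqrt\alpha\,R^4}{\Delta\sqrt{|W|}}=\frac{E}{\sqrt k}\left[1+\Big(1+\frac1{2k}\Big)\frac1r+O(r^{-2})\right].
\]
Therefore
\begin{equation}\label{T0}
I_1=2\pi N,\qquad T=T_0(E)+I_2,\qquad T_0=\frac{\pi E(3-2E^2)}{(1-E^2)^{3/2}} .
\end{equation}
By analyticity the first identity holds on all of $\mathcal U$. We use the second to define $T$ there.

Since $-L^2W=L^2\Delta+R^2\Delta-E^2R^4$, differentiation under the integral sign gives $(\partial I_2/\partial L)_E=-(\partial I_1/\partial E)_L$. In the coordinates $(E,N)$ this reads
\begin{equation}\label{maxwell}
T_N=2\pi L_E .
\end{equation}

As $s\to0$, $W$ tends to $-\Delta$ uniformly on $|r|\le2$. By Rouch\'e's theorem, for small $s$ we may take the circle $|r|=2$ as $\Gamma$. So $I_2/\sqrt s$ is analytic in $(E,s)$ at $s=0$. Because $\partial N/\partial s>0$ there, $I_2/\sqrt{N-1}$ is analytic in $(E,N)$ at $N=1$. Thus $T-T_0$ and its $E$-derivatives tend to zero as $N\to1$.

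We now differentiate~(\ref{maxwell}) with respect to $E$, integrate from $N=1$ and use~(\ref{signs}). We find $T>T_0$ and
\begin{align}
T_E&=\frac{3\pi}{(1-E^2)^{5/2}}+2\pi\int_1^NL_{EE}\,dN,\qquad T_{EN}=2\pi L_{EE}<0,\label{TE}\\
T_{EE}&=\frac{15\pi E}{(1-E^2)^{7/2}}+2\pi\int_1^NL_{EEE}\,dN>0 .\label{TEE}
\end{align}
So \emph{at fixed periastron advance the radial period is a strictly convex function of the energy, and it tends to infinity as $E\to1$.}

\subsection{Frequency diagram}\label{diagram}

Up to analytic changes of coordinates, the frequency map is $(E,N)\mapsto(T,N)$. It is singular exactly where $T_E=0$. By~(\ref{TEE}), every such point is a Whitney fold: in suitable local coordinates the map is $(\xi_1,\xi_2)\mapsto(\xi_1^2,\xi_2)$.

Fix $E\in(E_I,1)$. By~(\ref{TE}) and~(\ref{liminf}), $T_E$ decreases strictly from a positive value to $-\infty$ as $N$ runs over $(1,\infty)$. It therefore has exactly one zero $N_f(E)$. This function is analytic, and
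\[
\frac{dN_f}{dE}=-\frac{T_{EE}}{T_{EN}}>0 .
\]
For any fixed $N$ we have $T_E>0$ near $E=1$, since $T$ is convex and tends to infinity. Hence $N_f\to\infty$ as $E\to1$.

Recall that $N_c$ decreases from $\infty$ to $1$. The graphs of $N_f$ and $N_c$ thus cross exactly once, at a point $(E_*,N_*)$. The part of the graph of $N_f$ which lies in $\mathcal B$ is
\[
\mathcal F=\{N=N_f(E),\ E_*<E<1\}.
\]
To find its other end, fix $L_0>L_u(1)$. By Lemma~\ref{domain}, the rotation number at $(E,L_0)$ stays bounded as $E\to1$. So near $E=1$ the angular momentum on $\mathcal F$ lies between $L_u(E)$ and $L_0$. It therefore tends to $L_u(1)$, the value on the parabolic separatrix.

For $N>1$, let $E_c(N)$ be the energy of the stable circular orbit with rotation number $N$. Let $T_c(N)$ be the period of small radial oscillations about that orbit. The bound orbits with this $N$ have $E_c(N)<E<1$. If $N\le N_*$, this interval lies in the region $T_E>0$, and $T$ increases on it from $T_c(N)$ to infinity. If $N>N_*$, the interval crosses $\mathcal F$ once. Then $T$ decreases from $T_c(N)$ to its value $T_f(N)$ on $\mathcal F$, and afterwards increases to infinity. We have proved the following.

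\begin{theorem}
Consider any black hole~(\ref{metric}) other than the extremal GMGHS solution.
\begin{enumerate}[I.]
\item The frequency map of the bound orbits is singular exactly on the analytic arc $\mathcal F$, and every point of $\mathcal F$ is a fold. The arc starts at the stable circular orbit of energy $E_*$ and ends at the parabolic separatrix. Along it the energy and the periastron advance increase strictly.
\item The frequency map sends each of the two components of $\mathcal B\setminus\mathcal F$ diffeomorphically onto its image. In particular, no three bound orbits have the same frequencies.
\item Given positive frequencies, put $N=\Omega_\varphi/\Omega_r$ and $T=2\pi/\Omega_r$. The number of bound orbits with these frequencies is
\begin{enumerate}[a.]
\item two, if $N>N_*$ and $T_f(N)<T<T_c(N)$, this interval being non-empty for every $N>N_*$;
\item one, if $N>N_*$ and either $T=T_f(N)$ or $T\ge T_c(N)$;
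\item one, if $1<N\le N_*$ and $T>T_c(N)$;
\item zero, in all other cases.
\end{enumerate}
\end{enumerate}
\end{theorem}

The orbits with $N>N_*$ and $T=T_c(N)$ share their frequencies with a circular orbit. They are the \emph{circular-orbit duals} of~\cite{wbs}.

\begin{remark}
By~(\ref{maxwell}) and~(\ref{LE}), the starting point of $\mathcal F$ is the unique stable circular orbit with $dT_c/dN=2\pi\sqrt\alpha/A$. This equation is algebraic, because $p=\frac75\sqrt U$ on these orbits. For the Schwarzschild metric,
\begin{gather*}
N=(1-3x)^{-1/2},\qquad T_c=2\pi N\sqrt{2/x^3},\\
s=x(2-3x),\qquad \alpha=2x(1-x)^2,\qquad \dot\alpha=\frac{1+7x}5 .
\end{gather*}
The equation reduces to $43x^2-39x+8=0$. This gives the radius $(39+\sqrt{145})M/8$, which agrees with the value obtained in~\cite{wbs} by expansion in the eccentricity.
\end{remark}

\begin{remark}
The radial action $J$ satisfies $2\pi\,dJ=T\,dE-2\pi N\,dL$, so $(\Omega_r,\Omega_\varphi)$ is the gradient of the Hamiltonian $E(J,L)$ of the planar motion. Kolmogorov's non-degeneracy condition therefore fails exactly on $\mathcal F$. The same is true of the condition $\det D^2J(E,L)\ne0$ used for mixing in~\cite{rs1}.
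\end{remark}

\begin{remark}\label{extremal}
For the extremal GMGHS solution, $b=1$, we have $\Delta=r^2$ and
\[
W=r^2\left[\alpha(r+1)^2-sr(r+1)-1\right].
\]
A bound orbit requires $E<1$ and $\alpha<1$. The derivation of~(\ref{T0}) still applies, with $\Gamma$ a small circle around $r=0$. The residues give
\[
N=(1-\alpha)^{-1/2},\qquad T=T_0(E)+2\pi\sqrt{N^2-1}.
\]
Since $dT_0/dE>0$, the frequency map is regular and one-to-one. The exception in the theorem is therefore necessary.
\end{remark}

\section{Conclusions}

We have determined how many closed phase paths carry any given pair of frequencies around a static dyonic dilaton black hole. The answer follows from the convexity of the radial period at fixed periastron advance. The domain of bound orbits is folded exactly once, along an arc which ends at the parabolic separatrix studied in~\cite{bb}. Isofrequency orbits come only in pairs, and they exist for every member of the family except the extremal GMGHS solution.

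Lemma~\ref{slope} concerns only the Weierstrass cubic, so it may be useful for other elliptic orbit equations. Rotating black holes, other values of the dilaton coupling and the string frame are not covered by our proof.

\end{document}
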